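# Optimal estimation of the spectral measure of an extreme-value distribution from componentwise maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence structure of a $d$-variate extreme-value distribution is described by its spectral measure. Nonparametric theory for componentwise maxima has concentrated on the Pickands dependence function, which is an integral transform of this measure. We construct weighted estimators of the measure itself and determine the exact minimax rate in Wasserstein distance over all spectral measures, in every dimension, with known and with unknown margins. The rate is $n^{-1/2}$ for $d=2$ and $\{\log^2n/(n\log\log n)\}^{1/(d-1)}$ for $d\ge4$. Knowledge of the margins affects the rate only for $d=3$, where it is $\{\log^3n/(n\log\log n)\}^{1/2}$ with known margins and $(n\log n)^{-1/3}$ otherwise. We also obtain jackknife empirical likelihood intervals for smooth integrals of an arbitrary spectral measure, and for the Pickands function, without kernel smoothing.

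## 1. Introduction

Let $X_1,\dots,X_n$ be independent copies of a random vector in $\mathbb R^d$, $d\ge2$, with continuous margins $F_1,\dots,F_d$, and put $Z_{ij}=-1/\log F_j(X_{ij})$. The vector has an extreme-value copula precisely when $Z_i=(Z_{i1},\dots,Z_{id})$ has distribution function
$$
G(x)=\exp\Big\{-d\int_S\max_j(w_j/x_j)\,H(\mathrm dw)\Big\}.
$$
Here $S$ is the unit simplex, with vertices $e_1,\dots,e_d$. The *spectral measure* $H$ belongs to the set $\mathcal H$ of probability measures on $S$ with $\int w_j\,H(\mathrm dw)=1/d$ for all $j$. Equivalently, $Z_i$ is the componentwise maximum of a Poisson process whose intensity $\mu$ is the image of $d\,r^{-2}\mathrm dr\,H(\mathrm dw)$ under $(r,w)\mapsto rw$ (see Resnick [24]). Thus $H$ is the law of the profile of a single extreme event, whereas an observation may combine coordinates from different events.

Estimators of the Pickands dependence function
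$$
A(t)=d\int_S\max_j(t_jw_j)\,H(\mathrm dw),\qquad t\in S,
$$
go back to Pickands [23] and Capéraà, Fougères and Genest [7]. Root-$n$ limit theorems with unknown margins were proved by Genest and Segers [13], by Bücher, Dette and Volgushev [5] and, for general $d$, by Gudendorf and Segers [15]. Peng, Qian and Yang [22] embedded the classical estimators in a weighted class and gave confidence intervals based on a smoothed jackknife empirical likelihood.

These results concern one family of integrals of $H$. Probabilities of general failure regions, moments of the profile and clustering criteria require other integrals. When $d=2$, the measure $H$ is given by the first derivative of $A$, which was linked to an observable distribution in [7]. In general, passing from $A$ to a density of $H$ takes $d$ derivatives. The projection method of [15] produces a spectral measure, but its rate is established for $A$. Padoan and Rizzelli [21] proved posterior consistency for spectral measures with densities.

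The usual direct estimator of $H$ retains the directions of the $k=o(n)$ largest observations; see Einmahl, de Haan and Piterbarg [10], Einmahl and Segers [11] and Clémençon et al. [8]. For maxima, its $k$ atoms can leave an error of order $k^{-1/(d-1)}$ and the mixing of events an error of order $k/n$. These balance at $n^{-1/d}$. Zhang et al. [27] obtained Wasserstein minimax bounds in linear factor models, where $H$ has finitely many atoms, and Gasser, Ragone and Segers [12] use Wasserstein distances to compare dependence structures. To our knowledge, the accuracy with which a general $H$ can be recovered from maxima has not been determined.

In this article, we determine this accuracy up to constants, with no assumption on $H$. Section 2 introduces a class of weighted estimators and states the minimax rates. Section 3 gives confidence intervals. Section 4 contains the proofs.

We write $Qf=\int f\,\mathrm dQ$ and $|x|=\sum_j|x_j|$, and $\vee$ denotes the componentwise maximum. The symbols $\lesssim$ and $\asymp$ refer to all large $n$, with constants that do not depend on $H$ or the margins. The dimension is fixed.

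## 2. Weighted estimation

Let $\mathcal L$ be the class of functions $f:S\to[-1,1]$ with $|f(w)-f(w')|\le|w-w'|$. The Wasserstein distance is
$$
W(H,H')=\sup_{f\in\mathcal L}|Hf-H'f|.
$$
Extend $f$ to $[0,\infty)^d$ by $f(x)=|x|f(x/|x|)$ and $f(0)=0$. For $f\in\mathcal L$ the extension is $3$-Lipschitz. Let $x^I$ be $x$ with the coordinates outside $I$ set to zero, and define
$$
f_J(x)=\sum_{I\subset J}(-1)^{|J|-|I|}f(x^I),\qquad \emptyset\ne J\subset\{1,\dots,d\}.
$$
This function depends only on $x_J=(x_j)_{j\in J}$. Möbius inversion, and pairing $I$ with $I\cup\{j\}$, give
$$
f=\sum_Jf_J,\qquad |f_J(x)|\lesssim\min_{j\in J}x_j\quad(f\in\mathcal L).\tag{2.1}
$$
Hence $f_J$ becomes bounded once the *smallest* coordinate is localized.

To do this, put $m_J(x)=(\sum_{j\in J}1/x_j)^{-1}$, which lies between $d^{-1}\min_Jx_j$ and $\min_Jx_j$. Fix a smooth probability density $\kappa$ on $\mathbb R$ supported in $[0,1]$. For $0<a\le1$ and $b\ge ea$, define the weight function
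$$
\lambda(z)=\Lambda^{-1}\kappa\{\Lambda^{-1}\log(z/a)\},\qquad\Lambda=\log(b/a),
$$
and let $g_J(x)=f_J(x)\lambda(m_J(x))$ on $(0,\infty)^J$. Write $\mu_J$ for the $J$-margin of $\mu$, restricted to $(0,\infty)^J$. Since $\int\lambda(z)\,\mathrm dz/z=1$, polar coordinates give $\mu_Jg_J=d\cdot Hf_J$. Therefore
$$
Hf=\frac1d\Big\{\sum_{j=1}^df(e_j)+\sum_{|J|\ge2}\mu_Jg_J\Big\}.\tag{2.2}
$$

The $\mu_J$-measure of a rectangle is the increment of $\log G_J$ over it, where $G_J$ is the $J$-margin of $G$. Fix a smooth nondecreasing $\eta$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, and let
$$
\varphi(u)=\eta(e^{2d/a}u)\log u,\qquad\varphi(0)=0.
$$
If $\hat G$ is an empirical distribution function, then $\varphi(\hat G_J)$ is the distribution function of a finitely supported signed measure. Our estimator is
$$
\hat Hf=\frac1d\Big\{\sum_{j=1}^df(e_j)+\sum_{|J|\ge2}\int g_J\,\mathrm d\varphi(\hat G_J)\Big\}.\tag{2.3}
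$$
It is a signed measure on $S$ that satisfies the moment constraints exactly. The logarithm of the empirical copula was used to estimate $A$ in [5]. Treating it as a measure is the analogue for maxima of the decompounding method of Buchmann and Grübel [6].

We use three versions of (2.3).

- $\hat H^o$ is computed from $Z_1,\dots,Z_n$ and requires known margins.
- $\hat H^r$ replaces $F_j(X_{ij})$ by $\hat U_{ij}=(n+1)^{-1}\sum_{l=1}^nI(X_{lj}\le X_{ij})$.
- $\hat H^s$ uses the observations $i>k=\lfloor n/2\rfloor$ and replaces $F_j(X_{ij})$ by $(k+2)^{-1}\{1+\sum_{l\le k}I(X_{lj}\le X_{ij})\}$.

The last two depend only on ranks. For $\hat H^s$ we always take $a=c_d/\log n$ and $b=ea$, where $c_d$ is a sufficiently large constant.

**Theorem 2.1.** *(i) With $(a,b)=(1,e)$,*
$$
\sup_{f\in\mathcal L}\sup_{H\in\mathcal H}E|\hat H^of-Hf|\lesssim n^{-1/2}.
$$
*If $d=2$, the same holds for $\hat H^r$.*

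*(ii) If $d\ge3$, then*
$$
\sup_{f\in\mathcal L}\sup_{H\in\mathcal H}E|\hat H^sf-Hf|\lesssim(n\log n)^{-1/3}.
$$

*(iii) Both rates are optimal. The quantity $\sup_{f\in\mathcal L}\inf_{\hat\theta}\sup E|\hat\theta-Hf|$ is $\gtrsim n^{-1/2}$ when the inner supremum is over $\mathcal H$ with known margins. It is $\gtrsim(n\log n)^{-1/3}$ when $d\ge3$ and that supremum also covers all continuous margins.*

We next estimate the whole measure. Put
$$
N=\frac{n\log\log n}{(\log n)^2},\qquad\rho=N^{-1/(d-1)},
$$
and let $S_J$ be the face of $S$ spanned by $e_j$, $j\in J$. Let $\mathcal L_\rho$ consist of the $f\in\mathcal L$ with the following two properties whenever $|J|\ge2$:

- $f_J$ vanishes on $\{w\in S_J:\min_Jw_j\le\rho\}$;
- $f_J$ is smooth on $S_J$, with derivatives of order $r$ bounded by $\rho^{1-r}$ for $1\le r\le d+1$.

Given a version $\hat H$ of (2.3), let $\tilde H$ be a measurable minimizer of $\sup_{f\in\mathcal L_\rho}|H'f-\hat Hf|$ over the compact set of $H'\in\mathcal H$. Then $\tilde H$ is a valid spectral measure. The following is our main result.

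**Theorem 2.2.** *The minimax risk $\inf_{\check H}\sup E\,W(\check H,H)$ has exactly the order in the table below. The infimum is over all estimators. The supremum is over all $H\in\mathcal H$ and, in the last column, over all continuous margins.*

| Dimension | Known margins | Unknown margins |
|---|---|---|
| $d=2$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $d=3$ | $(\log N/N)^{1/2}$ | $(n\log n)^{-1/3}$ |
| $d\ge4$ | $N^{-1/(d-1)}$ | $N^{-1/(d-1)}$ |

*For $d=3$ with unknown margins, the rate is attained by $\tilde H^s$. The other rates are attained by $\tilde H^o$ (known margins) and $\tilde H^r$ (unknown margins), with $(a,b)=(1,e)$ for $d=2$ and $(a,b)=(1,\log n)$ for $d\ge3$.*

**Remark 2.1.** The empirical measure of $N$ draws from $H$ itself has worst-case risk of order $(\log N/N)^{1/2}$ for $d=3$ and $N^{-1/(d-1)}$ for $d\ge4$ [2, 4, 9]. In this sense, $n$ maxima with known margins are worth $N$ individual events. The factor $(\log n)^2$ arises because the small coordinates of an event are usually masked by other events. A factor $\log\log n$ is recovered by spreading the weight over $[1,\log n]$. This gain is related to the infinite Fisher information at independence found by Tawn [25].

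**Remark 2.2.** A coordinate of relative size $\varepsilon$ is visible only in events of size at least about $1/(\varepsilon\log n)$. At that level an unknown margin has relative error about $(n\varepsilon\log n)^{-1/2}$. Equating this error with $\varepsilon$ explains the rate $(n\log n)^{-1/3}$.

**An example.** If $f\ge0$ is continuous, then $rP\{f(Z_1)>r\}\to d\cdot Hf$ as $r\to\infty$. Hence Theorem 2.2 controls these tail constants simultaneously for all nonnegative $f\in\mathcal L$. The choice $f(w)=d\max_jt_jw_j$ gives $Hf=A(t)$ and
$$
f_J(x)=(-1)^{|J|-1}d\min_{j\in J}t_jx_j.\tag{2.4}
$$

## 3. Jackknife empirical likelihood method

Theorem 2.1 rules out root-$n$ inference uniformly over Lipschitz functions when $d\ge3$ and the margins are unknown. For the usual summaries of dependence it remains possible. Fix $(a,b)$, put $\theta_0=Hf$ and $\hat\theta=\hat H^rf$, and let $\hat\theta_{-i}$ be the same estimator computed without $X_i$. Define the centered jackknife sample
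$$
\hat V_i=\hat\theta+(n-1)\Big(\frac1n\sum_{l=1}^n\hat\theta_{-l}-\hat\theta_{-i}\Big).
$$
Following Owen [20] and Jing, Yuan and Zhou [17], let
$$
l(\theta)=-2\log\sup\Big\{\prod_{i=1}^nnp_i:\ p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_i\hat V_i=\theta\Big\}.
$$

**Theorem 3.1.** *Suppose that one of the following holds:*

*(a) $f$ is twice continuously differentiable on $S$, and $H\in\mathcal H$ is arbitrary;*

*(b) $f(w)=d\max_jt_jw_j$ for some $t\in S$, and $H\{t_iw_i=t_jw_j>0\}=0$ for all $i\ne j$.*

*Then $\sqrt n(\hat\theta-\theta_0)$ converges in distribution to a centered normal law, whose variance $\sigma^2$ is given after (4.14). If $\sigma>0$, then $l(\theta_0)\xrightarrow{d}\chi^2(1)$.*

Thus, when $\sigma>0$, the set of $\theta$ for which $l(\theta)$ is at most the $\gamma$ quantile of $\chi^2(1)$ has asymptotic coverage $\gamma$.

**Remark 3.1.** Case (a) covers all moments of $H$, and it allows atoms and mass on any face of $S$. For $d=2$ and interior $t$, the condition in (b) says that $A$ is differentiable at $t$. The bandwidth and the second-order conditions on the copula used in [22] are not needed.

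## 4. Proofs

The letter $C$ denotes a constant and $K$ a quantity of the form $Ce^{C/a}$. Both may change from line to line. Thus $K$ is constant when $a$ is fixed. We choose $c_d$ so large that each of the finitely many $K$ below is $O(n^{1/8})$ when $a=c_d/\log n$.

For the upper bounds it suffices to treat one $J$ with $|J|\ge2$. Write $g=g_J$ and $m=m_J$. Let $P$ be the law of $(Z_{1j})_{j\in J}$ and $P_n$ its empirical counterpart. For finite signed measures $\alpha,\beta$ on $(0,\infty)^J$, let $\alpha\vee\beta$ be the image of $\alpha\otimes\beta$ under $(x,y)\mapsto x\vee y$. Its distribution function is the product of those of $\alpha$ and $\beta$. For a probability measure $Q$ and a partition $\mathcal P$ of $J$, let $Q^{\mathcal P}=\bigotimes_{B\in\mathcal P}Q_B$, where $Q_B$ is the $B$-margin.

The first lemma is a measure-valued form of a variation bound familiar from multivariate survival analysis [14].

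**Lemma 4.1.** *Let $\psi\in C^d[0,1]$ vanish near $0$, and let $Q$ be a probability measure on $(0,\infty)^J$ with distribution function $G_Q$. Then $\psi(G_Q)$ is the distribution function of a finite signed measure $\psi[Q]$, and*
$$
|\psi[Q]|\le\max_{1\le r\le d}\|\psi^{(r)}\|_\infty\sum_{\mathcal P}Q^{\mathcal P}.\tag{4.1}
$$
*If $T$ acts on each coordinate by a nondecreasing map, then $\psi[Q\circ T^{-1}]=\psi[Q]\circ T^{-1}$.*

*Proof.* Use logarithmic coordinates, so that the space is $\mathbb R^J$. Let $G_\epsilon$ be the distribution function of $Y-\epsilon\xi$, where $Y\sim Q$ and $\xi$ is independent with a smooth density supported in $[0,1]^J$. Then $G_\epsilon\to G_Q$ pointwise. With $\partial_B=\prod_{j\in B}\partial_j$,
$$
\partial_J\psi(G_\epsilon)=\sum_{\mathcal P}\psi^{(|\mathcal P|)}(G_\epsilon)\prod_{B\in\mathcal P}\partial_BG_\epsilon .
$$
Each $\partial_BG_\epsilon(x)$ lies between $0$ and the density of the $B$-margin at $x_B$. This proves (4.1) for the smoothed law.

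The dominating measures converge weakly as $\epsilon\to0$, so the positive and negative parts have weak limits along a subsequence. The difference of these limits satisfies (4.1). Its distribution function equals $\psi(G_Q)$ at continuity points, and hence everywhere by right-continuity.

Finally, $\psi[Q](R)=\psi(Q(R))$ for every product $R$ of open or closed initial intervals, by monotone limits. Each set $\{y:T(y)\le x\}$ is of this form. $\square$

In particular, for $\psi=\varphi,\varphi',\varphi''$, the $j$th margin of $|\psi[Q]|$ is at most $KQ_j$. Comparing distribution functions gives, for $\psi=\varphi,\varphi'$,
$$
\psi[Q']-\psi[Q]=(Q'-Q)\vee\int_0^1\psi'[Q+s(Q'-Q)]\,\mathrm ds.\tag{4.2}
$$
Put $\nu=\varphi[P]$ and $\nu_n=\varphi[P_n]$. Since $G_J\ge e^{-2d/a}$ on $[a/2,\infty)^J$, we have $\nu=\mu_J$ on $(a/2,\infty)^J$. Hence $\nu g=\mu_Jg$.

**Lemma 4.2.** *Let $\mathcal G$ be a pointwise separable class of functions bounded by $M$, and let $Y^{\mathcal P}\sim P^{\mathcal P}$ be independent of the sample. Then*
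$$
E\sup_{h\in\mathcal G}|(\nu_n-\nu)h|\le K\max_{\mathcal P}E\sup_{h\in\mathcal G}|(P_n-P)h(\cdot\vee Y^{\mathcal P})|+KM/n.
$$
*In particular, for one bounded function $h$,*
$$
E|(\nu_n-\nu)h|\le Kn^{-1/2}\max_{\mathcal P}\{(P\vee P^{\mathcal P})h^2\}^{1/2}+K\|h\|_\infty/n.\tag{4.3}
$$

*Proof.* Put $\Delta(y)=\sup_h|(P_n-P)h(\cdot\vee y)|\le2M$. By (4.1) and (4.2),
$$
\sup_h|(\nu_n-\nu)h|\le K\sum_{\mathcal P}\int\Delta\;\mathrm d\bigotimes_{B\in\mathcal P}(P+P_n)_B .
$$
Expand the product and take expectations. Each term is $E\Delta(Y)$, where each block of $Y$ is copied either from a fresh observation or from a sample point with an independent uniform index.

Two of these indices coincide with probability at most $d^2/n$. Given distinct indices, $Y$ has law $P^{\mathcal P}$. Replace the selected sample points in $P_n$ by independent copies. This changes $\Delta(Y)$ by at most $2dM/n$ and makes the sample independent of $Y$, which proves the first bound. Taking conditional variances gives (4.3). $\square$

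For $f\in\mathcal L$, the function $g$ vanishes when some $x_j\le a$. By (2.1) and $0\le\partial_jm\le1$, we have $|g|\le Cb$ and $|\partial_jg|\le C$ almost everywhere. Thus
$$
|g(x)-g(x')|\le C\sum_j\omega(x_j,x_j'),\qquad\omega(z,z')=\min(b,|z\vee a-z'\vee a|).\tag{4.4}
$$
Suppose in addition that $(a,b)$ is fixed and that
$$
|x_j\partial_jf_J(x)|\le C\min_{i\in J}x_i\quad\text{almost everywhere},\qquad j\in J.\tag{4.5}
$$
Since $x_j\partial_jm\le m$, the functions $x_j\partial_jg$ are then bounded. So (4.4) also holds with $\omega$ replaced by
$$
\omega_0(z,z')=\min\{1,|\log(z\vee a)-\log(z'\vee a)|\}.
$$
For $d=2$, condition (4.5) holds uniformly over $\mathcal L$. It is immediate for the smaller coordinate, and follows for the larger one from Euler's identity $x_1\partial_1f_J+x_2\partial_2f_J=f_J$.

**Lemma 4.3.** *We have*
$$
E\sup_{f\in\mathcal L}|\hat H^rf-\hat H^of|\le K\{(b/n)^{1/3}+(1+b)n^{-1/2}\},\tag{4.6}
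$$
*and the left side is $\lesssim n^{-1/2}$ if $d=2$ and $(a,b)=(1,e)$. Let $T$ be the random coordinatewise map sending $Z_i$ to the pseudo-observation used in $\hat H^s$. Then*
$$
E\sup_{f\in\mathcal L}|\nu(g\circ T)-\nu g|\le C(b/n)^{1/3}+K(1+b)n^{-1/2}.\tag{4.7}
$$

*Proof.* Let $B(z)$ count how many of $k$ independent unit Fréchet variables are at most $z$. Put
$$
u=e^{-1/z},\quad\hat u=\frac{1+B(z)}{k+2},\quad\tau(z)=-\frac1{\log\hat u},\quad\delta(z)=\min\{1,|\tau(z)/z-1|\}.
$$
If $(1+z)|\hat u-u|/u\le1/4$, then $|z/\tau(z)-1|=z|\log(\hat u/u)|\le2z|\hat u-u|/u\le1/2$. Hence $\delta(z)\le4(1+z)|\hat u-u|/u$ in all cases. Since $E(\hat u-u)^2\le(1-u)/k+k^{-2}$, $1-u\le2/(1+z)$ and $\delta\le1$, we obtain
$$
E\delta(z)^2\le Ce^{2/z}(1+z)/k.
$$

For $z\ge a/2$ we have $\omega(z,\tau(z))\le\min\{b,(b+z)\delta(z)\}$ and $\omega_0(z,\tau(z))\le2\delta(z)$. For $z<a/2$ both quantities vanish unless $\tau(a/2)>a$, in which case $\delta(a/2)=1$. Consequently,
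$$
E\omega(z,\tau(z))\le
\begin{cases}K(1+b)k^{-1/2},&z\le1,\\ C\min(b,z^{3/2}k^{-1/2})+Cb(z/k)^{1/2},&z>1,\end{cases}\tag{4.8}
$$
and
$$
E\omega_0(z,\tau(z))^2\le K(1+z)/k,\qquad z>0.\tag{4.9}
$$
Note that $\int_0^\infty\min(b,z^{3/2}k^{-1/2})z^{-2}\,\mathrm dz=3(b/k)^{1/3}$.

The pseudo-observations $\hat Z_{ij}$ of $\hat H^r$ are coordinatewise nondecreasing transforms of the $Z_{ij}$. By Lemma 4.1 and (4.4), the supremum in (4.6) is at most $Kn^{-1}\sum_{i,j}\omega(Z_{ij},\hat Z_{ij})$. Given $Z_{ij}=z$, the variable $\hat Z_{ij}$ is distributed as $\tau(z)$ with $k=n-1$. Integrating (4.8) against the Fréchet law proves (4.6). For $d=2$, use $\omega_0$ and (4.9).

For (4.7), recall that on $(a/2,\infty)^J$ the measure $\nu=\mu_J$ is positive, with margins at most $z^{-2}\mathrm dz$. Outside this set, $g$ and $g\circ T$ vanish unless some $T_j(a/2)>a$. The supremum is therefore at most
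$$
C\sum_j\int_{a/2}^\infty\omega(z,T_j(z))z^{-2}\,\mathrm dz+Kb\sum_jI\{T_j(a/2)>a\}.
$$
Each $T_j$ is distributed as $\tau$ with $k=\lfloor n/2\rfloor$, and (4.7) follows. $\square$

The lower bounds use the following models for $d\ge3$. Let $(v,t)$ be random in $[1/2,2]^{d-2}\times[0,1]$. Take a Poisson process $\{r_i\}$ with intensity $\frac14r^{-2}\mathrm dr$, independent marks $(v_i,t_i)$ distributed as $(v,t)$, and independent unit Fréchet variables $\xi_1,\dots,\xi_d$. Set
$$
Z=(\beta_1\xi_1,\dots,\beta_d\xi_d)\vee\max_ir_i(1,v_i,t_i),\tag{4.10}
$$
where the $\beta_j\in[1/2,1]$ make the margins unit Fréchet. The spectral measure is determined by
$$
d\cdot Hf=\tfrac14Ef(1,v,t)+\sum_j\beta_jf(e_j).\tag{4.11}
$$
We write $Z^{(j)}$ for the $j$th coordinate of $Z$. The two-point and Assouad arguments below are standard; see [26].

**Proof of Theorem 2.1.** Part (i) follows from (2.2), (4.3) and Lemma 4.3. For (ii), let $\nu_n$ be based on the observations $i>k$, so that it is independent of $T$. By Lemma 4.1, the error associated with $J$ is
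$$
(\nu_n-\nu)(g\circ T)+\{\nu(g\circ T)-\nu g\}.\tag{4.12}
$$
By (4.3), applied given $T$, and by (4.7), its mean absolute value is $\lesssim n^{-3/8}+(n\log n)^{-1/3}$.

For the first bound in (iii), let $Z^{(j)}=s\xi_0\vee(1-s)\xi_j$, with independent unit Fréchet variables $\xi_0,\dots,\xi_d$. For $f(w)=\min_jw_j$ we have $Hf=s/d$. The laws of $(s\xi_0,(1-s)\xi_1,\dots,(1-s)\xi_d)$ at $s=1/2$ and $s=1/2+n^{-1/2}$ have Kullback–Leibler divergence $O(1/n)$. The two-point bound applies.

For the second bound we may take $d=3$, since further coordinates can be chosen independent. Let $\varepsilon=c(n\log n)^{-1/3}$, with $c$ small. In (4.10) let $v=e^y$, where $y$ has an even density $p$ supported in $[-1/2,1/2]$ and $\sqrt p$ is smooth. Put
$$
\zeta(y)=\varepsilon\{1+\sin(\pi y/\varepsilon)\}.
$$
Let $H_0$ correspond to $t=\zeta(y)$ and $H_1$ to $t=\zeta(y-\varepsilon)$. In both cases $Et=\varepsilon$, so the $\beta_j$ agree.

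Let $f\in\mathcal L$ be half the distance to the support of $H_0$. The map from $(y,t)$ to $S$ is bi-Lipschitz and stays away from the vertices, and $\zeta$ is $\pi$-Lipschitz. Hence $H_0f=0$, whereas
$$
H_1f\gtrsim\int|\zeta(y-\varepsilon)-\zeta(y)|\,p(y)\,\mathrm dy\gtrsim\varepsilon .
$$

We now hide this difference in one margin. Put $R=1/(16\varepsilon\log n)$ and $\Gamma(z)=z\exp\{\varepsilon\eta(z/R)\}$, an increasing bijection of $(0,\infty)$. Under $H_0$ we observe $X=(Z^{(1)},\Gamma(Z^{(2)}),Z^{(3)})$, and under $H_1$ we observe $X=Z$.

Represent $\beta_1\xi_1$ and $\beta_2\xi_2$ as maxima of Poisson processes on the two axes of the plane. Let $\Xi$ consist of these points and the points $r_i(1,v_i)$. Its law is the same in both models. Let $\Xi'$ be its image under $(x_1,x_2)\mapsto(x_1,\Gamma(x_2))$, and define
$$
\Phi(\Xi,\xi_3)=\Big(\max_\Xi x_1,\ \max_\Xi x_2,\ \beta_3\xi_3\vee\max_{x\in\Xi,\ x_1x_2>0}x_1\zeta\{\log(x_2/x_1)-\varepsilon\}\Big).
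$$
Under $H_1$ we have $X=\Phi(\Xi,\xi_3)$. Under $H_0$ we have $X=\Phi(\Xi',\xi_3)$ whenever $\beta_3\xi_3\ge4\varepsilon R$. Indeed, for an off-axis point with $x_2\ge R$, the map $\Gamma$ adds exactly $\varepsilon$ to $\log(x_2/x_1)$. An off-axis point with $x_2<R$ contributes at most $4\varepsilon R$ to the third coordinate in either expression. The exceptional event has probability at most $e^{-1/(8\varepsilon R)}=n^{-2}$.

In the coordinates $s=\log x_2$ and $y=\log(x_2/x_1)$, the off-axis intensity of $\Xi$ is $\frac14e^{y-s}p(y)$. The transformation adds $k(s)=\varepsilon\eta(e^s/R)$ to both coordinates. Here $|k|+|k'|\lesssim\varepsilon$, and $k=0$ for $e^s\le R/2$. The square root of the intensity therefore changes by at most
$$
C\varepsilon e^{-s/2}I(e^s>R/2,\ |y|\le1).
$$
The corresponding bound holds on the second axis, and the first axis is unchanged. Thus the integrated squared difference $h^2$ of the square roots is $\lesssim\varepsilon^2/R$.

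The Hellinger affinity between $n$ copies of $\Xi$ and $n$ copies of $\Xi'$ is $e^{-nh^2/2}$, and $nh^2\lesssim n\varepsilon^3\log n=c^3$. For small $c$ and large $n$, the two observed samples are therefore within total variation distance $1/2$. The two-point bound gives risk $\gtrsim\varepsilon$. $\square$

Two further lemmas are needed for Theorem 2.2. The first adapts the Fourier method of Bobkov and Ledoux [4] to layers near the boundary of $S_J$.

**Lemma 4.4.** *Let $D$ be a random finite signed measure and $Q$ a probability measure on $(0,\infty)^J$, with $E|Dh|^2\lesssim Q|h|^2/n$ for all bounded $h$. For $1\le2^l\le2d/\rho$, put*
$$
B_l=\{x:a\le m(x)\le b,\ 2^{l-1}\le|x|/m(x)\le2^{l+1}\},\qquad s_l=\Lambda^{-2}\int_{B_l}|x|\,m(x)\,Q(\mathrm dx).
$$
*Then*
$$
E\sup_{f\in\mathcal L_\rho}|Dg|\lesssim n^{-1/2}\sum_l(s_lI_l)^{1/2},
$$
*where $I_l=2^{-l}$ if $|J|=2$, $I_l=\log(1/\rho)$ if $|J|=3$, and $I_l=\rho^{3-|J|}$ if $|J|\ge4$.*

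*Proof.* With $w=x/|x|$ we have $|x|/m(x)=\sum_J1/w_j$. Choose a smooth $\chi$, supported in $[1/2,2]$, with $\sum_{l\ge0}\chi(2^{-l}z)=1$ for $z\ge1$. Then
$$
g(x)=\sum_lq_l(x)h_l(w),
$$
where $q_l=|x|\lambda(m)I_{B_l}$ and $h_l(w)=f_J(w)\chi(2^{-l}\sum_J1/w_j)$. Only the stated values of $l$ occur.

Regard $h_l$ as a smooth compactly supported function on $\mathbb R^{|J|-1}$. On its support $\min_Jw_j\asymp2^{-l}$. So the support has volume $\lesssim2^{-l}$, and $|h_l|\lesssim2^{-l}$ by (2.1). Derivatives of order $r$ of the cutoff are $\lesssim2^{lr}$. Since $2^l\lesssim1/\rho$, Leibniz's rule bounds the derivatives of $h_l$ of order $r$ by $C\rho^{1-r}$ for $1\le r\le d+1$. Plancherel's identity now gives
$$
\int|\hat h_l|^2\,\Omega_l\lesssim2^{-l},\qquad\Omega_l(\xi)=(4^l+|\xi|^2)(1+\rho^2|\xi|^2)^d .
$$
By Fourier inversion and the Cauchy–Schwarz inequality,
$$
\sup_f|D(q_lh_l)|^2\lesssim2^{-l}\int|D(q_le^{\mathrm i\xi\cdot w})|^2\,\Omega_l(\xi)^{-1}\,\mathrm d\xi.
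$$
Take expectations, and use $2^{-l}Qq_l^2\lesssim s_l$ and $\int\Omega_l^{-1}\lesssim I_l$. $\square$

For an integer $L\ge2$, let
$$
q_0(t)=\frac{I(2^{-2L}\le t\le2^{-L})}{2tL\log2}.
$$
Call $q(v,t)$ *admissible* if $q_0/2\le q\le2q_0$ and $\int q(v,t)\,\mathrm dt=1/2$ for all $v\in[1,2]^{d-2}$. An admissible $q$ defines a model (4.10) in which $v$ is uniform on $[1,2]^{d-2}$ and $t$ has conditional law $\frac12\delta_0+q(v,t)\,\mathrm dt$.

**Lemma 4.5.** *Let $q,q'$ be admissible, equal for $t$ outside $[\ell,2\ell]\subset[2^{-2L},2^{-L}]$, and such that $\iint t(q-q')\,\mathrm dt\,\mathrm dv=0$. Then the Kullback–Leibler divergence between the two laws of $Z$ is at most $C(\log L)\,\ell^2\|q-q'\|_2^2$.*

*Proof.* The $\beta_j$ are the same in both models. The pairs $(r_i,v_i)$ and the variables $\xi_1,\dots,\xi_{d-1}$ have the same law in both, and they determine the first $d-1$ coordinates of $Z$. So it suffices to bound the expected conditional divergence of $Z^{(d)}$ given these variables.

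Put $\Pi(v,t)=\frac12+\int_0^tq(v,s)\,\mathrm ds$ and $\alpha=q/\Pi$. The conditional distribution function of $Z^{(d)}$ is
$$
\Psi(z)=\exp\Big(-\int_z^\infty h\Big)\le e^{-1/(2z)},\qquad h(z)=\frac{\beta_d}{z^2}+\sum_i\frac{\alpha(v_i,z/r_i)}{r_i}.
$$
Primes refer to the second model. Note that $h'\asymp h$. The conditional divergence equals
$$
\int\Psi\{h\log(h/h')-h+h'\}\,\mathrm dz\le\int e^{-1/(2z)}\frac{(h-h')^2}{h'}\,\mathrm dz.
$$

The difference $\Delta=\alpha-\alpha'$ vanishes for $t\notin[\ell,2\ell]$. On that interval $q'\lesssim1/\ell$ and $|\Pi-\Pi'|^2\le\ell\int(q-q')^2\,\mathrm dt$. Hence $\|\Delta\|_2\lesssim\|q-q'\|_2$. Put $\gamma=\ell^2\|\Delta\|_2^2$. The moment formulas for Poisson sums, with the substitution $t=z/r$, give
$$
E(h-h')^2=\frac1{4z^3}\iint t^2\Delta^2+\frac1{16z^4}\Big(\iint t\Delta\Big)^2.
$$
As $h'\ge1/(2z^2)$, it follows that
$$
E\{(h-h')^2/h'\}\lesssim\gamma(z^{-1}+z^{-2}).
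$$
On the other hand, the Cauchy–Schwarz inequality gives $(h-h')^2/h'\le\sum_ir_i^{-1}(\Delta^2/\alpha')(v_i,z/r_i)$. Since $\alpha'\gtrsim1/(L\ell)$ on $[\ell,2\ell]$,
$$
E\{(h-h')^2/h'\}\le\frac1{4z^2}\iint\frac{t\Delta^2}{\alpha'}\lesssim\gamma Lz^{-2}.
$$
Use the first bound for $z\le L$ and the second for $z>L$. $\square$

**Proof of Theorem 2.2.** *Upper bounds.* We first approximate $f\in\mathcal L$. On $S_J$, replace $f_J$ by $\operatorname{sign}(f_J)(|f_J|-C\rho)_+$. By (2.1), for suitable $C$ this vanishes where $\min_Jw_j\le2\rho$. Extend it by zero to the affine hull of $S_J$, and convolve with a smooth kernel of radius $\rho$. Call the homogeneous extension of the result $h_J$, and put
$$
f^*(x)=\sum_jf(e_j)x_j+\sum_{|J|\ge2}h_J(x_J).
$$
Since $h_J$ vanishes when a coordinate in $J$ does, Möbius inversion gives $f^*_J=h_J$. Thus $f^*/C\in\mathcal L_\rho$ for a constant $C$, and $|f^*-f|\lesssim\rho$ on $S$. By the definition of $\tilde H$,
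$$
W(\tilde H,H)\lesssim\rho+\sup_{f\in\mathcal L_\rho}|\hat Hf-Hf|.
$$

For $\hat H^o$, apply Lemma 4.2 and then Lemma 4.4, with $Dh=(P_n-P)h(\cdot\vee Y^{\mathcal P})$ and $Q=P\vee P^{\mathcal P}$. We have $Q(x_j>z)\le2/z$. If $b=ea$, then $Q(B_l)\lesssim2^{-l}/a$ and $|x|m(x)\lesssim2^la^2$ on $B_l$, so $s_l\lesssim1$. For $d=2$ the resulting bound is $n^{-1/2}\sum_l2^{-l/2}\lesssim n^{-1/2}$.

Now let $d\ge3$ and $(a,b)=(1,\log n)$. Considering the largest and the smallest coordinates of $x$ gives
$$
\Lambda^2\sum_ls_l\lesssim\sum_{i\ne j}\int x_ix_jI(1\le x_i\le4db/\rho,\ 1\le x_j\le db)\,Q(\mathrm dx).
$$
The measure $Q$ is the law of the maximum of a Poisson process whose intensity $\mu^*$ is homogeneous of order $-1$, with margins $2z^{-2}\mathrm dz$. Each coordinate of the maximum is attained at a point of this process. Bound the integrand by the sum over all pairs of points. Pairs of distinct points contribute $4\log(4db/\rho)\log(db)$ in expectation. Coincident points contribute at most
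$$
\int x_ix_jI(x_j\le db)\,\mu^*(\mathrm dx)\le2db,
$$
by polar coordinates. Hence $\sum_ls_l\lesssim\log n/\log\log n$.

There are $O(\log n)$ values of $l$, so the Cauchy–Schwarz inequality gives $n^{-1/2}\sum_ls_l^{1/2}\lesssim N^{-1/2}$. The bound of Lemma 4.4 is therefore $\lesssim(\log N/N)^{1/2}$ for $d=3$. For $d\ge4$ it is $\lesssim(\rho^{3-d}/N)^{1/2}=\rho$.

By Lemma 4.3, passing to $\hat H^r$ adds $O(n^{-1/2})$ if $d=2$. If $d\ge4$, it adds $O\{(\log n/n)^{1/3}\}=o(\rho)$.

For $\hat H^s$ with $d=3$, use (4.12). Apply Lemma 4.2 given $T$. Then apply Lemma 4.4 with $Dh=(P_n-P)(h\circ T)(\cdot\vee Y^{\mathcal P})$, taking for $Q$ the unconditional law of $T(Y\vee Y^{\mathcal P})$, where $Y\sim P$ is independent of the rest. The variable $\exp\{-1/T_j(Y_j)\}$ is uniform on $\{1,\dots,k+1\}/(k+2)$. Thus $Q(x_j>z)\le4/z$, and again $s_l\lesssim1$. The expected supremum of the first term in (4.12) is at most
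$$
Kn^{-1/2}(\log n)^{3/2}=o\{(n\log n)^{-1/3}\}.
$$
The second term is bounded by (4.7). This proves all the upper bounds.

*Lower bounds.* Theorem 2.1(iii) covers $d=2$, and also $d=3$ with unknown margins. Lower bounds for known margins apply to unknown margins as well. It remains to treat known margins with $d\ge3$.

Put $p=d-1$ and $L=\lfloor\log_2n/(10d)\rfloor$. Let $\psi$ be a compactly supported $C^2$ orthonormal wavelet on $\mathbb R$. For $i=(j,k)\in\mathbb N\times\mathbb Z^p$, let $\psi_i(y)=2^{jp/2}\prod_{r=1}^p\psi(2^jy_r-k_r)$. These functions are orthonormal and integrate to zero in each variable. They also satisfy (see Meyer [19])
$$
\sum_i4^j\langle\psi_i,u\rangle^2\lesssim\|\nabla u\|_2^2\tag{4.13}
$$
for compactly supported Lipschitz functions $u$.

For $d\ge4$ let $\mathcal J=\{j_0\}$, with $2^{j_0p}\asymp N$. For $d=3$ let $\mathcal J=\{3L+1,\dots,4L\}$. For each of the $L$ values $\ell=2^{-l}$, $L<l\le2L$, let $\mathcal I_\ell$ be the set of $i$ with $j\in\mathcal J$ for which $\psi_i$ is supported in
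$$
O_\ell=(1,2)^{d-2}\times(\ell,2\ell).
$$
Each $j\in\mathcal J$ supplies $\asymp\ell2^{jp}$ indices. For signs $\vartheta=(\vartheta_i)$, put
$$
q_\vartheta=q_0+\sum_\ell\frac\varepsilon\ell\sum_{i\in\mathcal I_\ell}\vartheta_i\psi_i,\qquad\varepsilon=c(n\log L)^{-1/2}.
$$
Note that $\varepsilon L\asymp cN^{-1/2}$. On $O_\ell$ the perturbation is $\lesssim\varepsilon N^{1/2}/\ell\lesssim c/(L\ell)$, so $q_\vartheta$ is admissible for small $c$. Let $H_\vartheta$ be its spectral measure.

By Lemma 4.5, changing one sign produces a divergence of at most $Cc^2$ between the laws of the whole sample. Fix $c$ small and draw the signs independently and uniformly. By Pinsker's inequality, every estimator $\hat\vartheta$ then satisfies $P(\hat\vartheta_i\ne\vartheta_i)\ge1/4$ for each $i$. Given an estimator $\check H$, choose $\hat\vartheta$ to minimize $W(\check H,H_{\hat\vartheta})$, so that $W(H_\vartheta,H_{\hat\vartheta})\le2W(\check H,H_\vartheta)$.

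Let $u$ be Lipschitz and supported in $[1,2]^{d-2}\times[0,1]$. Applying (4.11) to $f(x)=x_1u(x_2/x_1,\dots,x_d/x_1)$ gives
$$
|\langle q_\vartheta-q_{\hat\vartheta},u\rangle|\lesssim\operatorname{Lip}(u)\,W(H_\vartheta,H_{\hat\vartheta}).
$$
Define $u_\ell=\sum_{i\in\mathcal I_\ell}\vartheta_i2^{-j(1+p/2)}\psi_i$. By orthonormality,
$$
E\langle q_\vartheta-q_{\hat\vartheta},u_\ell\rangle\gtrsim\varepsilon\sum_{j\in\mathcal J}2^{j(p/2-1)}.
$$
If $d\ge4$, then $\sum_\ell u_\ell$ has a bounded Lipschitz constant. The risk is therefore $\gtrsim L\varepsilon2^{j_0(p/2-1)}\asymp N^{-1/p}$, as required.

If $d=3$, the last expectation is $\gtrsim\varepsilon L$, but the gradient of $u_\ell$ must be truncated. We use the Lipschitz truncation of Acerbi and Fusco [1], which Ambrosio, Stra and Trevisan [3] applied to random matching. A multiscale lower bound for Wasserstein testing appears in [18].

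At each point, $\nabla u_\ell$ is a sum of $O(L)$ bounded vectors with independent signs. Hence $E\|\nabla u_\ell\|_4^4\lesssim\ell L^2$. Let $M$ be the Hardy–Littlewood maximal function of $|\nabla u_\ell|$. The mean of $|u_\ell-u_\ell(x)|$ over a ball of radius $r$ about $x$ is at most $CrM(x)$. Consequently,
$$
|u_\ell(x)-u_\ell(y)|\lesssim|x-y|\{M(x)+M(y)\},\qquad|u_\ell(x)|\lesssim\operatorname{dist}(x,O_\ell^c)M(x).
$$
The second inequality holds because $u_\ell$ vanishes on a fixed fraction of the ball of radius $2\operatorname{dist}(x,O_\ell^c)$.

For $\tau>0$, the function $u_\ell$ is thus $C\tau$-Lipschitz on $\{M\le\tau\}\cup O_\ell^c$. Let $\bar u_\ell$ be a $C\tau$-Lipschitz extension from this set. By the maximal inequality in $L^4$,
$$
\|\nabla(u_\ell-\bar u_\ell)\|_2^2\lesssim\int_{M>\tau}M^2\lesssim\tau^{-2}\|\nabla u_\ell\|_4^4 .
$$
Take $\tau=C_1\sqrt L$. Since $\sum_{\mathcal I_\ell}4^{-j}\asymp\ell L$, inequality (4.13) yields
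$$
E|\langle q_\vartheta-q_{\hat\vartheta},u_\ell-\bar u_\ell\rangle|\lesssim\frac\varepsilon\ell(\ell L)^{1/2}E\|\nabla(u_\ell-\bar u_\ell)\|_2\lesssim\frac{\varepsilon L}{C_1}.
$$
For a large constant $C_1$ we conclude that $E\langle q_\vartheta-q_{\hat\vartheta},\bar u_\ell\rangle\gtrsim\varepsilon L$. The $\bar u_\ell$ vanish outside the disjoint sets $O_\ell$, so their sum is $C\sqrt L$-Lipschitz. Summing over the $L$ layers gives risk $\gtrsim\varepsilon L^{3/2}\asymp(\log N/N)^{1/2}$. $\square$

We turn to Theorem 3.1. From now on constants may depend on $f$, $a$ and $b$.

Condition (4.5) holds in both cases of the theorem. In case (a), the function $x_j\partial_jf$ is homogeneous and Lipschitz, and $x_j\partial_jf_J=(x_j\partial_jf)_J$, so (2.1) applies. In case (b), use (2.4).

By Lemma 4.1 we may pass to the uniform scale $u_j=e^{-1/x_j}$. We keep the symbols $P,P_n,\nu,\nu_n,g$ and write $U_{ij}=F_j(X_{ij})$. Then $g$ is bounded and continuous on $[0,1)^J$, and $|\partial_jg(u)|\le C/(1-u_j)$ almost everywhere.

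Moreover, $g$ is $C^1$ on an open set $O\subset(0,1)^J$ whose complement is null for $\bar P=\sum_{\mathcal P}P^{\mathcal P}$. This is clear in case (a). In case (b) we may assume $t_j>0$ on $J$, as otherwise $g=0$. A tie $t_iZ^{(i)}=t_jZ^{(j)}$ then has probability zero. For a single Poisson point this is the assumption. For distinct points or independent blocks it follows from continuity of the margins.

Define
$$
\iota_J(x)=\{(\delta_x-P)\vee\varphi'[P]\}g+\sum_{j\in J}\int\partial_jg(u)\{I(x_j\le u_j)-u_j\}\,\nu(\mathrm du).\tag{4.14}
$$
By (4.1), $|\iota_J(x)|\lesssim1+\sum_j|\log(1-x_j)|$, and $P\iota_J=0$. Put $\iota=d^{-1}\sum_{|J|\ge2}\iota_J$ and $\sigma^2=E\iota(U_1)^2$.

Almost surely, the distribution functions of $\nu_n$ and $\varphi'[P_n]$ converge uniformly to those of $\nu$ and $\varphi'[P]$, and their total variations stay bounded. This gives the following fact.

(U) Integrals against these measures converge uniformly over any bounded family of functions that can be approximated uniformly, to any accuracy, by step functions with a bounded number of rectangular pieces.

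Below, $\chi:O\to[0,1]$ is continuous with compact support. It can be chosen so that $\bar P(1-\chi)$ is arbitrarily small. Write $\hat F_j(u)=(n+1)^{-1}\sum_iI(U_{ij}\le u)$ and $g_n(u)=g((\hat F_j(u_j))_{j\in J})$. By Lemma 4.1, the $J$-term of $\hat\theta$ is $d^{-1}\nu_ng_n$.

**Lemma 4.6.** *Under the conditions of Theorem 3.1,*
$$
\hat\theta-\theta_0=n^{-1}\sum_i\iota(U_i)+o_p(n^{-1/2}).
$$

*Proof.* We first claim that, for every bounded measurable $h$,
$$
\sqrt n(\nu_n-\nu)h=\sqrt n\{(P_n-P)\vee\varphi'[P]\}h+o_p(1).
$$
For indicators of lower orthants this is the delta method. By (4.3) and (4.1), each of the two linear expressions has mean absolute value at most $C\|h\|_{L^2(P\vee\bar P)}+o(1)$. The span of these indicators is dense in $L^2(P\vee\bar P)$, so the claim follows. Taking $h=g$ gives the first term of (4.14).

Next consider $\sqrt n\,\nu_n(g_n-g)$. By (4.4) with $\omega_0$, (4.9) and the bound on the margins of $|\nu_n|$,
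$$
E\int|\sqrt n(g_n-g)|^{3/2}\,\mathrm d|\nu_n|\lesssim E(1+Z_{11})^{3/4}<\infty.
$$
Also $E|\nu_n|(1-\chi)\lesssim\bar P(1-\chi)+1/n$, by (4.1). Hölder's inequality gives
$$
\limsup_n\sqrt n\,E|\nu_n\{(1-\chi)(g_n-g)\}|\lesssim\{\bar P(1-\chi)\}^{1/3}.
$$

Let $\alpha_{nj}$ be the uniform empirical process of coordinate $j$. Taylor expansion on the support of $\chi$ gives
$$
\sqrt n\,\nu_n\{\chi(g_n-g)\}=\sum_j\nu_n(\chi\,\partial_jg\,\alpha_{nj})+o_p(1).
$$
By (U) and the asymptotic equicontinuity of $\alpha_{nj}$, we may replace $\nu_n$ by $\nu$ on the right. Finally,
$$
E|\nu\{(1-\chi)\partial_jg\,\alpha_{nj}\}|\lesssim\int(1-\chi)(1-u_j)^{-1/2}\,\mathrm d\bar P\lesssim\{\bar P(1-\chi)\}^{1/3}.
$$
Letting $\bar P(1-\chi)\to0$ gives the second term of (4.14). $\square$

**Lemma 4.7.** *Put $D_i=(n-1)(\hat\theta-\hat\theta_{-i})$. Under the conditions of Theorem 3.1,*
$$
\max_i|D_i|\lesssim\log n,\qquad n^{-1}\sum_i\{D_i-\iota(U_i)\}^2\xrightarrow{p}0.
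$$

*Proof.* Let $\nu_{-i}$, $\hat F_{j,-i}$ and $g_{-i}$ be computed without observation $i$. Apart from the factor $1/d$, the $J$-term of $D_i$ is
$$
(n-1)(\nu_n-\nu_{-i})g_n+\nu_{-i}\{(n-1)(g_n-g_{-i})\}.\tag{4.15}
$$
Two applications of (4.2) give, in total variation and uniformly in $i$,
$$
(n-1)(\nu_n-\nu_{-i})=(\delta_{U_i}-P_n)\vee\varphi'[P_n]+O(1/n).\tag{4.16}
$$
So the first term in (4.15) is bounded. Further,
$$
\hat F_j(u)-\hat F_{j,-i}(u)=n^{-1}\{I(U_{ij}\le u)-\hat F_j(u)\},\qquad1-\hat F_{j,-i}\ge\tfrac12(1-\hat F_j).
$$
It follows that
$$
(n-1)|g_n(u)-g_{-i}(u)|\lesssim\sum_j\Big\{1+\frac{I(u_j<U_{ij})}{1-\hat F_j(u_j)}\Big\}.\tag{4.17}
$$
The margins of $|\nu_{-i}|$ are at most a constant times those of $P_n$. Summing over the ranks therefore gives
$$
|D_i|\lesssim1+\sum_j|\log(1-\hat U_{ij})|\lesssim\log n.\tag{4.18}
$$

Fix $\epsilon>0$. We show that, almost surely, the difference between (4.15) and $\iota_J(U_i)$ tends to zero uniformly over the $i$ with $\max_jU_{ij}\le1-\epsilon$.

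For the first term use (4.16), and let $0<\epsilon'<\epsilon$. The variation of $(\delta_{U_i}-P_n)\vee\varphi'[P_n]$ outside $[0,1-\epsilon']^J$ is $O(\epsilon')+o(1)$, and the same holds with $P$ in place of $P_n$. On this cube $g$ is uniformly continuous and $g_n\to g$ uniformly. Applying (U) and letting $\epsilon'\to0$ gives the first term of (4.14).

In the second term the integrand is eventually bounded by $C/\epsilon$, by (4.17). We may therefore replace $\nu_{-i}$ by $\nu_n$. By (4.1), inserting the factor $\chi$ costs at most $C\epsilon^{-1}\bar P(1-\chi)+o(1)$. On the support of $\chi$ the integrand equals
$$
\sum_j\partial_jg(u)\{I(U_{ij}\le u_j)-u_j\}+o(1),
$$
uniformly in $u$ and $i$. Applying (U) and letting $\bar P(1-\chi)\to0$ gives the second term of (4.14).

The remaining indices form a fraction at most $d\epsilon+o(1)$. The empirical fourth moments of $D_i$ and $\iota(U_i)$ stay bounded, by (4.18) and the law of large numbers. By the Cauchy–Schwarz inequality, these indices contribute $O(\sqrt\epsilon)+o(1)$ to the mean square. Let $\epsilon\to0$. $\square$

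**Proof of Theorem 3.1.** Asymptotic normality follows from Lemma 4.6. Put
$$
Q_i=\hat V_i-\theta_0=\hat\theta-\theta_0+D_i-n^{-1}\sum_lD_l.
$$
Then $n^{-1/2}\sum_iQ_i=\sqrt n(\hat\theta-\theta_0)$. Lemmas 4.6 and 4.7 give $\max_i|Q_i|=o_p(\sqrt n)$ and $n^{-1}\sum_i\{Q_i-\iota(U_i)\}^2\xrightarrow{p}0$. Hence $n^{-1}\sum_iQ_i^2\xrightarrow{p}\sigma^2$.

If $\sigma>0$, then $\iota(U_1)$ takes both signs with positive probability, so $\min_iQ_i<0<\max_iQ_i$ with probability tending to one. These properties are the hypotheses of the general empirical likelihood expansion of Hjort, McKeague and Van Keilegom [16, Theorem 2.1]. It yields
$$
l(\theta_0)=\frac{(\sum_iQ_i)^2}{\sum_iQ_i^2}+o_p(1)\xrightarrow{d}\chi^2(1).\qquad\square
$$
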